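# Likelihood-free testing is two-sample testing at high confidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Likelihood-free hypothesis testing (LFHT) asks which of two unknown distributions generated $m$ observations, given $n$ simulated observations from each. Its minimax sample complexity has so far been computed one class of distributions at a time. The same is true of goodness-of-fit and two-sample testing at a small error probability $\delta$.

We determine the form of the answer to all three problems for every convex class with bounded densities, with separation measured in any seminorm. For $m\le n$, LFHT is possible with error $\delta$ if and only if two-sample testing from $n$ observations is possible with error $\delta^{n/m}$. Both statements amount to
$$m\gtrsim \log(1/\delta)\,\big(n_{\mathsf{HT}}+D(n)/n\big).$$
Here $n_{\mathsf{HT}}$ is the sample size needed when the likelihoods are known, and $D$ is a non-increasing function that depends on neither $m$ nor $\delta$. Every non-increasing function occurs, so this classifies the possible trade-offs. All equivalences hold up to constant factors in the sample sizes and the separation.

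## 1 Introduction

In particle physics, climate science and epidemiology, a hypothesis is often available only as a simulator. A common way to confront it with data, going back to Friedman [Fri04], is to train a classifier and evaluate it on fresh observations. Two basic problems arise. In two-sample testing we have $n$ observations from each of $P$ and $Q$, and we test
$$H_0:P=Q\qquad\text{versus}\qquad H_1:P\text{ and }Q\text{ are }\epsilon\text{-separated}.\tag{TS}$$
In likelihood-free hypothesis testing [GP24], $P$ and $Q$ are promised to be $\epsilon$-separated. We have $n$ simulated observations from each and $m$ real observations $Z_i$, and we test
$$H_0:Z_i\sim P\qquad\text{versus}\qquad H_1:Z_i\sim Q.\tag{LFHT}$$

Gerber, Han and Polyanskiy [GHP23] showed that classifiers solve these problems with nearly optimal sample sizes over four classes, at every error probability $\delta$. Write $L=\log(1/\delta)$. For $m\le n$ and distributions on $k$ letters with masses $O(1/k)$, LFHT is possible exactly when
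$$m\gtrsim L/\epsilon^2\qquad\text{and}\qquad nm\gtrsim kL/\epsilon^4.\tag{1.1}$$
The same formula, with a suitable $k$, holds for Hölder densities and Gaussian ellipsoids.

Formula (1.1) does not hold for every class. Unrestricted distributions on $k$ letters also require $n^2m\gtrsim k^2L/\epsilon^4$, and their two-sample complexity has a term of order $L^{1/3}$ [DGK+21]. Jia and Polyanskiy [JP25] asked whether the product trade-off is in some sense universal, and found an $\ell_1$-body whose constraint involves $n^{3/2}m$.

These examples leave open what is true in general. Can simulations always be exchanged for real data, and at what rate? What decides the exponent of $\log(1/\delta)$? We show that for convex classes these two questions have a common answer.

### 1.1 Informal description of the results

**Theorem 1 (informal).** *Let $\mathcal P$ be a convex class with bounded densities, and let $m\le n$. Up to constant factors in the sample sizes and in $\epsilon$, the following hold.*

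1. *LFHT is possible with error $\delta$ if and only if TS is possible with $n$ observations and error $\delta^{n/m}$.*
2. *Multiplying $n$ by $r\ge1$ allows one to divide $m$ by $r$, until $m$ reaches the sample size needed with known likelihoods.*
3. *Every trade-off between $n$ and $m$ that obeys item 2 is that of some such class.*

By item 1, the whole three-parameter region of feasible $(n,m,\delta)$ with $m\le n$ is determined by either of two slices: $\delta=1/3$, or $m=n$. Every constant-error result on LFHT is therefore a high-probability result on TS, and conversely, with matching upper and lower bounds. For example, a constraint on $n^2m$ and the exponent $1/3$ of $L$ are the same phenomenon.

Item 2 gives the sense in which (1.1) is universal: it has the worst exchange rate that such a class can have. Our main theorem also covers $m>n$ and goodness-of-fit testing.

### 1.2 Proof sketch

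Put a prior on separated pairs $(P,Q)$, and let $P_t,Q_t$ be the posterior means after $t$ training observations from each. The quantity
$$\mathbb E\int\frac{(p_t-q_t)^2}{p_t+q_t}$$
is the signal-to-noise ratio of the best real-valued classifier. It is an analogue of the ratio $\mathrm{sep}^2/\tau$ used in [GHP23]. We call its infimum over priors the *learning curve*, and prove three facts about it.

First, the learning curve grows at least linearly. The pair $\big(\frac12(P+Q_t),\frac12(Q+P_t)\big)$ lies in the class, and the part of $P-Q$ that has already been learned cancels from its difference. It is a new instance of the original problem. So every batch of simulations makes about as much progress as was guaranteed for the first one.

Second, the learning curve gives exponentially small errors, although it is only an expectation. If testing is impossible at level $\delta$, two mixtures share mass $\delta$. Conditioning on the shared part destroys independence. We restore independence exactly, one observation at a time, at a total relative entropy cost of $O(L)$.

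Third, a test with error $\delta$ forces the learning curve to be at least of order $L/m$. This follows from reverse hypercontractivity on the cube of labels.

### 1.3 Prior work and contribution

Minimax nonparametric testing was developed by Ingster [Ing87]. The sharp dependence on $\delta$ for discrete distributions is due to [DGPP18, DGK+21], and the latter paper asks how to characterize it for general problems. Smooth densities and Gaussian ellipsoids are treated in [GHP23]. Kim [Kim26] treats goodness-of-fit with unequal error probabilities.

LFHT originates in [Ziv88, Gut89]. A trade-off between $n$ and $m$ first appeared in [HM12]. It was determined at constant error in [GP24], which also relates LFHT to two-sample testing when $m\ge n$, and at all error levels in [GHP23]. Kumar, Pote and Scarlett [KPS26] allow unequal simulation budgets for discrete distributions. The closest work to ours is [JP25], which describes the constant-error region of Gaussian $\ell_p$-bodies through an effective dimension that depends on $n$.

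Each of these sample complexities comes from a statistic and a prior designed for a particular family. Our contribution is a description valid for all bounded convex classes. To our knowledge, the three parts of Theorem 1 are new.

Several ideas in the proofs have precedents. Turning a test into a predictor goes back to Yao [Yao82], and is used in learning theory in [Vad17, KL18]. Tracking a potential under repeated conditioning is the method of correlation rounding [RT12]. Our sequential coupling follows the pattern of Marton's [Mar86]. Adding noise to compare small probabilities with relative entropies is the approach to converses in [LvHV20].

### 1.4 Structure

Section 2 gives the definitions and results. Section 3 states the facts about learning curves and derives the main theorem from them. The remaining proofs are in the appendices.

## 2 Results

### 2.1 Technical preliminaries

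Sample spaces are standard Borel and tests may be randomized. We always take $\delta\le1/3$ and write $L=\log(1/\delta)$. The letters $c,C$ denote universal positive constants whose values may change.

#### 2.1.1 Classes of distributions

**Definition 1.** A convex class $\mathcal P$ is **$K$-bounded** if it has a member $\lambda$ such that every $P\in\mathcal P$ has a density $p=dP/d\lambda\le K$. We write $\ell=\log(4K)$.

The bounded discrete class and the Hölder class of [GHP23] have $K=O(1)$. The class of all distributions on $k$ letters has $K=k$. Integrals are with respect to $\lambda$ unless stated otherwise.

Separation is measured by $\mathsf d(P,Q)=\|P-Q\|$ for an arbitrary seminorm. Examples are total variation ($\mathsf{TV}$), $L^2$, Wasserstein-1 and kernel distances. A pair is *$\epsilon$-separated* if both members lie in $\mathcal P$ and $\mathsf d(P,Q)\ge\epsilon$. We assume throughout that a $2\epsilon$-separated pair exists.

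#### 2.1.2 Goodness-of-fit, two-sample and likelihood-free testing

TS and LFHT are as in the introduction, with all distributions in $\mathcal P$. Goodness-of-fit testing (GoF) is the version of TS in which $Q$ is known, so that the test may depend on $Q$.

**Definition 2.** A problem with given sample sizes is **solvable at $(\epsilon,\delta)$** if there is a test whose two error probabilities are at most $\delta$ for all admissible $P,Q$.

By majority vote, multiplying the sample sizes by a constant replaces $\delta$ by any fixed power of $\delta$.

#### 2.1.3 The learning curve and the profile

The triangular discrimination
$$\Delta(P,Q)=\int\frac{(p-q)^2}{p+q}$$
is jointly convex, is at most $2$, and is within a factor $2$ of the squared Hellinger distance. Let $n_{\mathsf{HT}}$ be the supremum of $1/\Delta(P,Q)$ over $\epsilon$-separated pairs. Up to constants, it is the sample complexity of testing with known likelihoods. For $\mathsf d=\mathsf{TV}$, Cauchy–Schwarz gives $n_{\mathsf{HT}}\le1/(2\epsilon^2)$.

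Fix $\rho\in\{1,2,\dots,\infty\}$. A *training set of size $t$* consists of $t$ observations from $P$ and $\rho t$ from $Q$. For $\rho=\infty$ it reveals $Q$ itself. Given a prior on $(P,Q)$, let $P_t,Q_t$ be the posterior means given such a training set. All priors in this paper are finitely supported, so $P_t,Q_t\in\mathcal P$.

**Definition 3.** The **learning curve** and the **profile** of $\mathcal P$ at separation $\epsilon$ are
$$\Gamma_\rho(t)=\inf_\pi\ \mathbb E\,\Delta(P_t,Q_t),\qquad D_\rho(n)=\min_{t\in\mathbb N,\ 1\le t\le n}\ \frac{t}{\Gamma_\rho(t)},$$
where $\pi$ ranges over priors on $\epsilon$-separated pairs. An empty minimum is $\infty$.

The profile is non-increasing in $n$ and does not involve $\delta$.

### 2.2 Minimax sample complexity over convex classes

To treat the three problems together, set
$$(\bar m,\rho)=\begin{cases}(n\wedge m,\ \lceil m/n\rceil)&\text{for LFHT},\\ (n,1)&\text{for TS},\\ (n,\infty)&\text{for GoF}.\end{cases}$$

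**Theorem 2.** *There is a universal constant $C$ such that the following holds for every $K$-bounded convex class and each of the three problems.*

*(a) If the problem is solvable at $(\epsilon,\delta)$, then*
$$\bar m\ \ge\ \frac LC\,\max\Big\{n_{\mathsf{HT}},\ \frac{D_\rho(Cn)}{n}\Big\}.$$

*(b) The problem is solvable at $(6\epsilon,\delta)$ if*
$$\bar m\ \ge\ CL\,\max\Big\{\ell\, n_{\mathsf{HT}},\ \ell^2\,\frac{D_\rho(n/4)}{n}\Big\}.$$

For fixed $K$ the two bounds match up to constant factors in the sample sizes and the separation. In particular, the TS and GoF complexities are described at every confidence level by the conditions $n\gtrsim Ln_{\mathsf{HT}}$ and $n^2\gtrsim L\,D_\rho(n)$. The tests in (b) come from a minimax theorem, and we make no claim about their computational cost.

The next two corollaries involve sample complexities only.

**Corollary 3 (exchange law).** *Let $m\le n$ and $M\le N$, and let $\delta'=e^{-L'}\le1/3$. Suppose LFHT with sizes $(n,m)$ is solvable at $(\epsilon,\delta)$. Then LFHT with sizes $(N,M)$ is solvable at $(6\epsilon,\delta')$ whenever*
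$$N\ge Cn,\qquad \frac{M}{L'}\ge C\ell\,n_{\mathsf{HT}},\qquad \frac{NM}{L'}\ge C\ell^2\,\frac{nm}{L}.\tag{2.1}$$
*TS may replace LFHT in the hypothesis if $m=n$, and in the conclusion if $M=N$. If both equalities hold, GoF may replace LFHT in both places.*

**Corollary 4 (equivalence).** *Let $m\le n$ and $C_K=\lceil C\ell^2\rceil$.*

*(a) If TS with size $n$ is solvable at $(\epsilon,\delta^{n/m})$, then LFHT with sizes $(C_Kn,C_Km)$ is solvable at $(6\epsilon,\delta)$.*

*(b) If LFHT with sizes $(n,m)$ is solvable at $(\epsilon,\delta)$, then TS with size $C_Kn$ is solvable at $(6\epsilon,\delta^{n/m})$.*

A Gaussian sequence model is not a convex set of distributions. It is, however, a limit of $2$-bounded convex classes.

**Corollary 5.** *Let $\Theta\subset\ell_2$ be compact and convex, with diameter greater than $2\epsilon$. Corollaries 3 and 4 hold for $\{\mathcal N(\theta,I):\theta\in\Theta\}$ with separation $\|\theta-\theta'\|_2$, after replacing $\ell$ by $1$, $n_{\mathsf{HT}}$ by $\epsilon^{-2}$, and $6\epsilon$ by $7\epsilon$.*

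An upper bound on the profile needs only a second-moment calculation.

**Proposition 1.** *Let $\Pi$ be an orthogonal projection of rank $k$ in $L^2(\lambda)$. If $\|\Pi(p-q)\|_2\ge\omega$ for every $\epsilon$-separated pair, then $n_{\mathsf{HT}}\le2K/\omega^2$ and $D_\rho(n)\le8K^2k/\omega^4$ for all $\rho$ and all $n\ge1$.*

With $\omega\asymp\epsilon$, Proposition 1 and Theorem 2(b) recover the high-probability sample complexity upper bounds of [GHP23] for bounded discrete and Hölder classes. They also extend these bounds to every bounded convex class with a $k$-dimensional linear approximation.

### 2.3 Which trade-offs occur

In the range $m\le n$, monotonicity is the only restriction on the profile.

**Theorem 6.** *Let $b:(0,\infty)\to[1,\infty)$ be non-increasing and let $\epsilon\le1/24$. There is a $2$-bounded convex class on $[0,1]$ with the following property. For $\mathsf d=\mathsf{TV}$, all $m\le n$ and all $\delta\le1/3$, LFHT is solvable at $(\epsilon,\delta)$ if*
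$$m\epsilon^2\ge CL\qquad\text{and}\qquad nm\epsilon^4\ge CL\,b(n\epsilon^2/C),$$
*and only if the same inequalities hold with $1/C$ in place of $C$.*

Table 1 illustrates the equivalence. The first three rows are known [DGK+21, GP24, GHP23]. Our results derive either column from the other, losing powers of $\log k$ in the third row.

In the fourth row, the middle entry is from [JP25]. The right entry is new and follows from Corollary 5. Both hold up to the logarithmic factors in [JP25]. The last row shows that every exponent of $L$ in $(0,1/2]$ occurs.

| Class | LFHT at $\delta=1/3$, $m\le n$: lower limit on $nm$ | TS sample complexity at error $e^{-L}$ |
|---|---|---|
| Bounded, $k$ letters | $k/\epsilon^4$ | $\sqrt{kL}/\epsilon^2$ |
| $\beta$-Hölder on $[0,1]^d$ | $\epsilon^{-4-d/\beta}$ | $\sqrt L\,\epsilon^{-2-d/(2\beta)}$ |
| Unrestricted, $k$ letters | $(k+k^2/n)/\epsilon^4$ | $\sqrt{kL}/\epsilon^2+(k^2L/\epsilon^4)^{1/3}$ |
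| Gaussian, $\sum_i i\lvert\theta_i\rvert\le1$ | $n^{-1/2}\epsilon^{-6}$ | $L^{2/5}\epsilon^{-12/5}$ |
| Theorem 6 with $b(t)=1\vee kt^{-\gamma}$, $\gamma\ge0$ | $k(n\epsilon^2)^{-\gamma}/\epsilon^4$ | $(kL)^{1/(2+\gamma)}/\epsilon^2$ |

*Table 1. In every row, LFHT also requires $m\gtrsim\epsilon^{-2}$, and the TS complexity has an additional term $L/\epsilon^2$.*

For the bounded classes in [GHP23], TS is no harder than GoF. This feature is not universal, so the index $\rho$ cannot be dropped from Theorem 2. Some power of $\log K$ is also unavoidable.

**Proposition 2.** *Take $\mathsf d=\mathsf{TV}$, fix $\epsilon\le1/4$, and let $k$ be large.*

*(a) There is a $3$-bounded convex class for which GoF at $(\epsilon,1/3)$ needs $O_\epsilon(\sqrt k)$ observations, while TS at $(1/4,1/3)$ needs $\Omega_\epsilon(k)$.*

*(b) There is a $K$-bounded convex class with $\log K\asymp k^3$ for which TS at $(\epsilon,1/3)$ needs $O_\epsilon(k)$ observations, while TS at $(1/4,e^{-5k^2})$ needs more than $k^3$.*

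Take $\epsilon=1/24$ in (b). A version of Corollary 3 free of $K$ would give $O(k^2)$ observations, so a loss of order $(\log K)^{1/3}$ is necessary. We do not know the best power.

## 3 Learning curves

We often use the following consequence of Jensen's inequality and the convexity of $\Delta$.

**(J)** If one data set can be generated from another using independent randomness, then the expected value of $\Delta$ between the posterior means is no larger for the first than for the second.

### 3.1 Linear growth

**Proposition 3.** *Consider a prior on $3\epsilon$-separated pairs whose densities are at least $1/2$. For every $\rho$ and every $N\ge1$,*
$$\mathbb E\,\Delta(P_N,Q_N)\ \ge\ \min\Big\{\frac1{2n_{\mathsf{HT}}},\ \frac{N}{11\,\ell\,D_\rho(N)}\Big\}.$$

The proof uses the recentering described in Section 1.2. The function $u^2/s$ that defines $\Delta$ is linear along rays, so it does not register all the progress made. We use the potential $u^2/s^{1-1/\ell}$ in its place.

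### 3.2 From the learning curve to a test

Let $\mathsf T$ be the channel that keeps an observation with probability $1/2$ and otherwise replaces it by a draw from $\lambda$. Thus $P\mathsf T=(P+\lambda)/2\in\mathcal P$. On vectors, $\mathsf T$ acts independently on the coordinates.

Two laws with relative entropy $O(L)$ share mass at least $e^{-O(L)}$. The converse is false in general. For mixtures of products, it becomes true after applying $\mathsf T$ and changing the prior.

**Proposition 4.** *Let $\mathbb P=\sum_\theta\pi_\theta\bigotimes_{i=1}^hP_{\theta,i}$ be a finite mixture with all $P_{\theta,i}\in\mathcal P$. Let $\mathbb Q\ll\lambda^{\otimes h}$ satisfy $\mathsf{TV}(\mathbb P,\mathbb Q)\le1-\delta$. Then there is a prior $\pi'$ on the same index set such that*
$$\mathsf{KL}\Big(\sum_\theta\pi'_\theta\bigotimes_{i=1}^h(P_{\theta,i}\mathsf T)\ \Big\|\ \mathbb Q\mathsf T\Big)\le31\,\ell L.$$

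The bound does not depend on the number $h$ of observations.

All three testing problems reduce to the following *swap problem*. The data have the format of a training set of size $N$, followed by $M$ pairs $(U_i,V_i)$. When $\rho=\infty$, the distribution $Q$ is fixed in advance and only the $N$ training observations from $P$ count as data. The hypotheses are:

- $H_1$: the training set comes from a $6\epsilon$-separated pair $(P,Q)$, we have $U_i\sim P$ and $V_i\sim Q$, and all observations are independent.
- $H_0$: the law of the data has a density with respect to the product of copies of $\lambda$, and for each $i$ it is invariant under exchanging $U_i$ and $V_i$.

**Proposition 5.** *The swap problem has a test with both errors at most $\delta$ if*
$$M>124\,\ell L\,\max\{2n_{\mathsf{HT}},\ 11\,\ell\,D_\rho(N)/N\}.$$

### 3.3 From a test to the learning curve

**Proposition 6.** *If one of the three problems is solvable at $(\epsilon,\delta)$, then $\Gamma_\rho(Cn)\ge cL/\bar m$, where $C$ is a universal integer.*

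### 3.4 Proof of Theorem 2

Priors supported on one pair show that $\Gamma_\rho\le1/n_{\mathsf{HT}}$. By definition, $D_\rho(Cn)\le Cn/\Gamma_\rho(Cn)$. Part (a) now follows from Proposition 6.

For (b), the hypothesis with $C$ large implies $n\ge\bar m\ge4$. It also implies that Proposition 5 applies with $N=\lfloor n/4\rfloor$ and $M=\lfloor\bar m/2\rfloor$. It remains to produce the data of the swap problem.

- **TS.** Take the training set and the pairs from disjoint parts of the two samples. If $P=Q$, then $H_0$ holds.
- **GoF.** Do the same, drawing the $V_i$ from the known $Q$.
- **LFHT with $m\le n$.** Take the training set and the $V_i$ from the simulations, and set $U_i=Z_i$. Then $H_1$ holds if $Z_i\sim P$, and $H_0$ holds if $Z_i\sim Q$.
- **LFHT with $m>n$.** Discard the simulations from $Q$, use $Z$ in their place, and proceed as for TS. This needs $\rho N+M\le m$ real observations. Then $H_1$ holds if $Z_i\sim Q$, and $H_0$ holds if $Z_i\sim P$. ∎

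## Appendix A. Auxiliary lemmas

The first three lemmas are known.

**Lemma 1** ([LC86, Chapter 16]). *Let two families of laws be dominated by a common $\sigma$-finite measure. Some test has worst-case errors whose sum is $1-\inf\mathsf{TV}(\mathbb P_0,\mathbb P_1)$. The infimum is over finite mixtures $\mathbb P_0$ and $\mathbb P_1$ from the respective families.*

**Lemma 2** (reverse hypercontractivity, [MOR+06, Section 3]). *Let $\sigma$ be uniform on $\{\pm1\}^M$. Form $\sigma'$ by independently keeping each coordinate with probability $1/2$ and resampling it otherwise. If $A$ and $B$ both have uniform measure $\alpha$, then $\Pr(\sigma\in A,\sigma'\in B)\ge\alpha^4$.*

Divide $[0,1]$ into $2k$ equal cells, grouped in $k$ adjacent pairs. Let $\mathcal V_k$ be the set of $\pm1$-valued step functions that have opposite signs on the two cells of each pair.

**Lemma 3** ([GP24]; [GHP23, Table 1 and Appendix D.1]).

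*(a) Consider distributions on $2k$ letters with masses at most $1/k$, at $\mathsf{TV}$ separation $\epsilon$ and error $1/10$. GoF is solvable if $n\ge C\sqrt k/\epsilon^2$. LFHT is solvable if $n\ge m\ge C/\epsilon^2$ and $nm\ge Ck/\epsilon^4$.*

*(b) Let $\lambda$ be uniform on $[0,1]$ and let $v$ be uniform on $\mathcal V_k$. Let $P_v$ have density $1+\alpha v$, where $0<\alpha\le1/2$. Then*
$$\chi^2\big(\mathbb EP_v^{\otimes(n+m)}\,\big\|\,(\mathbb EP_v^{\otimes n})\otimes\lambda^{\otimes m}\big)\le\exp\big(Cm(n+m)\alpha^4/k\big)-1.$$

The next lemma modifies $\mathsf T$ so that its output has law $P\mathsf T$ even when its input has the wrong law $R$.

**Lemma 4.** *Let $P\in\mathcal P$ and $R\ll\lambda$. There is a channel $\mathsf S$ with $R\mathsf S=P\mathsf T$ and*
$$\int\mathsf{KL}\big(\mathsf S(x,\cdot)\,\|\,\mathsf T(x,\cdot)\big)\,R(dx)\le30\,\ell\;\mathsf{KL}(R\|P).$$

*Proof.* Let $r$ be the density of $R$. Put $G=\{p\le2r\}$ and $\mu=P(G^c)$, and define
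$$\kappa=\frac p{2r}\,1_G,\qquad w=\frac{1+p\,1_{G^c}}{1+\mu},$$
with $0/0=0$. The channel $\mathsf S$ keeps $x$ with probability $\kappa(x)$, and otherwise draws from the density $w$. Under $R$, the second case has probability $(1+\mu)/2$. The output density is therefore
$$\tfrac12p1_G+\tfrac12(1+p1_{G^c})=\tfrac12(p+1),$$
as required.

Write $H^2=\int(\sqrt p-\sqrt r)^2\le\mathsf{KL}(R\|P)$. On $G$ we have $(p-r)^2\le6r(\sqrt p-\sqrt r)^2$. On $G^c$ we have $2r<p\le12(\sqrt p-\sqrt r)^2$. Hence
$$\int(2\kappa-1)^2r\le6H^2,\qquad \mu\le12H^2.$$

Revealing whether $x$ was kept can only increase relative entropy. Since $\mathsf{KL}(\mathrm{Ber}(\kappa)\|\mathrm{Ber}(1/2))\le(2\kappa-1)^2$, we get
$$\mathsf{KL}(\mathsf S(x,\cdot)\|\mathsf T(x,\cdot))\le(2\kappa(x)-1)^2+\int w\log w.$$
Finally, $w\le1$ on $G$ and $w\le1+p$ on $G^c$, so
$$\int w\log w\le\int_{G^c}(1+p)\log(1+p)\le\mu\,(1+\log(1+K))\le24\,\ell H^2.$$
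Adding the two contributions proves the lemma. ∎

## Appendix B. Omitted proofs from Section 3

### B.1 Proof of Proposition 3

Let $\mathcal F_t$ be generated by nested training sets of size $t$. The functions $u_t=p_t-q_t$ and $s_t=p_t+q_t$ are pointwise martingales, and $1\le s_t\le2K$.

Write $g=\mathbb E\Delta(P_N,Q_N)$, and assume $g<1/(2n_{\mathsf{HT}})$. If $\mathsf d(P_t,Q_t)\ge\epsilon$, then $\Delta(P_t,Q_t)\ge1/n_{\mathsf{HT}}$. By (J) and Markov's inequality, the event
$$B_t=\{\mathsf d(P_t,Q_t)<\epsilon\}$$
has probability at least $1/2$ for every $t\le N$.

**Recentering.** Fix $1\le j\le N$. Condition on $\mathcal F_t$ and suppose that $B_t$ holds. Draw $(P,Q)$ from the posterior and set
$$P^*=\tfrac12(P+Q_t),\qquad Q^*=\tfrac12(Q+P_t).$$
Both lie in $\mathcal P$, and $\mathsf d(P^*,Q^*)\ge\frac12(3\epsilon-\epsilon)=\epsilon$. So their law is an admissible prior in Definition 3.

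A training set of size $j$ for $(P^*,Q^*)$ can be generated from a fresh one for $(P,Q)$, because $P_t$ and $Q_t$ are known. Given $\mathcal F_{t+j}$, the mean densities of $P^*$ and $Q^*$ have difference $\frac12(u_{t+j}-u_t)$ and sum $\frac12(s_{t+j}+s_t)$. By (J), on $B_t$,
$$\Gamma_\rho(j)\le\frac12\,\mathbb E\Big[\int\frac{(u_{t+j}-u_t)^2}{s_{t+j}+s_t}\ \Big|\ \mathcal F_t\Big].$$
Since $\Pr(B_t)\ge1/2$, it follows that
$$\mathbb E\int\frac{(u_{t+j}-u_t)^2}{s_{t+j}+s_t}\ \ge\ \Gamma_\rho(j).\tag{B.1}$$

**The potential.** Let $a=1/\ell\in(0,1)$ and $\Phi(u,s)=u^2s^{a-1}$. For $1\le s\le2K$ we have $0\le\Phi\le e\,u^2/s$. The second derivative of $\Phi$ in the direction $(\dot u,\dot s)$ is
$$s^{a-1}\big[2\dot u^2-4(1-a)\dot uz+(1-a)(2-a)z^2\big],\qquad z=u\dot s/s.$$
The minimum of the bracket over $z$ is $\frac{2a}{2-a}\dot u^2$. So the second derivative is at least $a\dot u^2/s$.

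Apply Taylor's formula on the segment from $(u_t,s_t)$ to $(u_{t+j},s_{t+j})$, on which $s\le s_t+s_{t+j}$. The linear term has mean zero, so (B.1) gives
$$\mathbb E\int\Phi(u_{t+j},s_{t+j})-\mathbb E\int\Phi(u_t,s_t)\ \ge\ \frac{\Gamma_\rho(j)}{2\ell}.$$
Summing over $\lfloor N/j\rfloor\ge N/(2j)$ consecutive blocks yields $eg\ge N\Gamma_\rho(j)/(4\ell j)$. Now maximize over $j$ and use $4e<11$. ∎

### B.2 Proof of Proposition 4

Let $f_\theta$ be the density of $\bigotimes_iP_{\theta,i}$, and let $f_{\mathbb P},f_{\mathbb Q}$ be the densities of $\mathbb P,\mathbb Q$. Define a law $\nu$ of $(\theta,X)$ by the density
$$\frac1\zeta\,\pi_\theta f_\theta(x)\min\Big\{1,\frac{f_{\mathbb Q}(x)}{f_{\mathbb P}(x)}\Big\},\qquad \zeta=1-\mathsf{TV}(\mathbb P,\mathbb Q)\ge\delta.$$
Let $\pi'$ be its $\theta$-marginal. Let $R_i$ be the law of $X_i$ given $(\theta,X_{<i})$ under $\nu$.

The density of $\nu$ is at most $\pi_\theta f_\theta/\delta$, and the density of its $X$-marginal $\nu_X$ is at most $f_{\mathbb Q}/\delta$. With the chain rule, this gives
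$$\sum_i\mathbb E_\nu\mathsf{KL}(R_i\|P_{\theta,i})\le L,\qquad \mathsf{KL}(\nu_X\|\mathbb Q)\le L.$$

Let $\mathsf S_i$ be the channel of Lemma 4 for $(P_{\theta,i},R_i)$. Its explicit formula shows that it is measurable in $(\theta,X_{<i})$. Given $(\theta,X)$, draw $Y_i\sim\mathsf S_i(X_i,\cdot)$ independently.

The variables $Y_{<i}$ depend only on $(\theta,X_{<i})$ and independent randomness. So, given $(\theta,X_{<i},Y_{<i})$, the variable $X_i$ still has law $R_i$, and $Y_i$ has law $P_{\theta,i}\mathsf T$. The latter does not depend on the past. Therefore $Y$ has law exactly $\sum_\theta\pi'_\theta\bigotimes_i(P_{\theta,i}\mathsf T)$.

Compare $(X,Y)$ with a draw from $\mathbb Q$ followed by the channel $\mathsf T$. Data processing, the chain rule and convexity of relative entropy give
$$\mathsf{KL}(\mathrm{Law}(Y)\|\mathbb Q\mathsf T)\le\mathsf{KL}(\nu_X\|\mathbb Q)+\sum_i\mathbb E_\nu\mathsf{KL}\big(\mathsf S_i(X_i,\cdot)\|\mathsf T(X_i,\cdot)\big).$$
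By Lemma 4, the right side is at most $L+30\,\ell L$. ∎

### B.3 Proof of Proposition 5

Suppose there is no such test. The null family is convex. So Lemma 1 gives a finite mixture $\mathbb P$ of alternatives and a null law $\mathbb Q$ with $\mathsf{TV}(\mathbb P,\mathbb Q)\le1-\delta$.

Proposition 4 gives a prior on the pairs $(P\mathsf T,Q\mathsf T)$ whose data law $\mathbb P'$ satisfies
$$\mathsf{KL}(\mathbb P'\|\mathbb Q')\le31\,\ell L,\qquad \mathbb Q'=\mathbb Q\mathsf T.$$
These pairs are $3\epsilon$-separated and have densities at least $1/2$. The law $\mathbb Q'$ is still invariant under swaps.

Form the posterior means $p_N,q_N$ under the new prior from the training set, and put
$$f=\frac{p_N-q_N}{p_N+q_N},\qquad \xi_i=f(U_i)-f(V_i),\qquad F=\sum_{i=1}^M\Big(\frac{\xi_i}2-\frac{\xi_i^2}8\Big).$$
A swap changes the sign of one $\xi_i$ and leaves the others unchanged. Hence
$$\mathbb E_{\mathbb Q'}e^F=\mathbb E_{\mathbb Q'}\prod_i\cosh(\xi_i/2)\,e^{-\xi_i^2/8}\le1.$$

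Under $\mathbb P'$ and given the training set, $\xi_i$ has mean $\Delta(P_N,Q_N)$. Its second moment is at most $2\int f^2(p_N+q_N)=2\Delta(P_N,Q_N)$. The Donsker–Varadhan inequality now gives
$$\frac M4\,\mathbb E\Delta(P_N,Q_N)\le\mathbb E_{\mathbb P'}F\le\mathsf{KL}(\mathbb P'\|\mathbb Q')\le31\,\ell L.$$
By the assumption on $M$, this contradicts Proposition 3. ∎

### B.4 Proof of Proposition 6

Majority vote multiplies the sample sizes by a constant and leaves $\rho$ unchanged, so we may assume $L\ge17$.

**A common form of the tests.** Let $(P,Q)$ be $\epsilon$-separated, and let $U,V$ be samples of size $\bar m$. There is a rule $\varphi(U,V)$, using a training set of size $n$, that outputs $1$ when $(U,V)$ come from $(P,Q)$ and $0$ when they come from $(Q,P)$. Each error has probability at most $\delta$. The rule is obtained as follows.

- For TS and GoF, test $U$ against $Q$.
- For LFHT with $m\le n$, use $U$ as the real data.
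- For LFHT with $m>n$, use $U,V$ as the simulations and $m\le\rho n$ training observations from $Q$ as the real data.

If $(P,Q)$ is $2\epsilon$-separated, then $(\frac34P+\frac14Q,\frac14P+\frac34Q)$ is $\epsilon$-separated and has $\mathsf{TV}\le1/2$. Applying $\varphi$ to this pair shows that $2\delta\ge4^{-\bar m}$. In particular, $L\le3\bar m$.

**The labels carry information of order $L$.** Draw $(P,Q)$ from any admissible prior and let $M=64\bar m$. Draw uniform signs $\sigma_1,\dots,\sigma_M$. Draw $W_i$ from $P$ if $\sigma_i=1$, and from $Q$ otherwise. Let $O$ consist of $W$, an independent training set of size $n$ from $(P,Q)$, and the random seed of $\varphi$. We bound the mutual information $I(\sigma;O)$ from below.

Let $S$ be a uniformly random subset of $[M]$. Let $W^+$ and $W^-$ be the first $\bar m$ points indexed by $S$ with each sign. Define $E(\sigma,S)$ to be the event that both samples exist, $\varphi(W^+,W^-)=1$, and $\varphi(W^-,W^+)=0$.

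Given $O$ and $S$, this event depends only on $\sigma_S$, and it excludes $E(-\sigma,S)$. By the Chernoff bound, both samples exist except with probability $2e^{-7\bar m}\le\delta$. Thus $E(\sigma,S)$ has probability at least $1-3\delta$. By Markov's inequality, $\sigma$ belongs to
$$A(O)=\{\tau\in\{\pm1\}^M:\ \Pr\nolimits_S(E(\tau,S))\ge1-6\delta\}$$
with probability at least $1/2$.

On the other hand, $A(O)$ is always small. Fix $O$, draw $\tau$ uniformly, and obtain $\tau'$ by resampling the coordinates outside $S$. Each of $\tau$ and $\tau'$ is, on its own, independent of $S$. Since they agree on $S$, at least one of $E(\tau,S)$ and $E(-\tau',S)$ fails. Therefore
$$\Pr\big(\tau\in A(O),\ -\tau'\in A(O)\big)\le12\delta.$$
By Lemma 2, $A(O)$ has uniform measure at most $(12\delta)^{1/4}$. Data processing for the event $\{\sigma\in A(O)\}$ gives
$$I(\sigma;O)\ \ge\ \tfrac18\log\tfrac1{12\delta}-\log2\ \ge\ L/16.$$

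**Comparison with the learning curve.** The signs are independent, so
$$I(\sigma;O)\le\sum_iI(\sigma_i;O,\sigma_{-i}).$$
Apart from $W_i$, everything in $(O,\sigma_{-i})$ can be generated from a training set $\mathcal D$ of size $t=65n$. Each summand is therefore at most $I(\sigma_i;W_i\mid\mathcal D)$.

Given $\mathcal D$, the point $W_i$ has density $(p_t+q_t)/2$. Given also $W_i$, the sign has mean $(p_t-q_t)/(p_t+q_t)$. Bounding relative entropy by $\chi^2$ gives
$$I(\sigma_i;W_i\mid\mathcal D)\le\tfrac12\mathbb E\Delta(P_t,Q_t).$$
Hence $\mathbb E\Delta(P_t,Q_t)\ge L/(512\,\bar m)$ for every admissible prior. ∎

## Appendix C. Omitted proofs from Section 2.2

### C.1 Proof of Corollaries 3 and 4

Let $C_0$ be the constant of Theorem 2. The hypothesis and the conclusion of Corollary 3 involve the same $\rho$. If $N\ge4C_0n$, then Theorem 2(a) and monotonicity give
$$D_\rho(N/4)\le D_\rho(C_0n)\le C_0\,nm/L.$$
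So (2.1) implies the condition of Theorem 2(b).

For Corollary 4, compare the triples $(n,m,L)$ and $(n,n,Ln/m)$. They have the same first entry and the same ratio of second to third entry. If either one is solvable, Theorem 2(a) shows that this ratio is at least $n_{\mathsf{HT}}/C_0$. Multiplying both sample sizes of the other one by $C_K$ then gives (2.1). ∎

### C.2 Proof of Corollary 5

Translate $\Theta$ so that it contains $0$, and first suppose $\Theta\subset\mathbb R^d$. For a large integer $r$, consider the densities
$$p_\theta(x)=1+r^{-1/2}\langle\theta,x\rangle$$
with respect to the uniform law on $\{\pm1\}^d$. They form a $2$-bounded convex class. The separation $\|\theta-\theta'\|_2=\sqrt r\,\|p_\theta-p_{\theta'}\|_2$ comes from a norm, and $n_{\mathsf{HT}}\le4r/\epsilon^2$.

As $r\to\infty$, the experiment of $r$ observations from $p_\theta$ converges in Le Cam distance to one observation from $\mathcal N(\theta,I_d)$. On finite subsets of $\Theta$ this is local asymptotic normality [LC86]. It extends to $\Theta$ by taking a finite net, because both experiments are Lipschitz in $\theta$ in Hellinger distance, uniformly in large $r$.

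Hence the minimax errors with sizes $(rn,rm)$ converge to the Gaussian minimax errors with sizes $(n,m)$. The factors of $r$ cancel in (2.1) and in $n/m$, and the constants do not depend on $d$. The vanishing changes in the errors are absorbed by using majority vote and applying the corollaries with squared error probabilities. Both corollaries therefore pass to the limit.

For general $\Theta$, project onto the first $d$ coordinates. By compactness, the discarded part of $\theta$ tends to zero uniformly as $d\to\infty$. A test for $\Theta$ at separation $\epsilon$ gives one for the projection, with $o(1)$ additional error, by filling in the missing coordinates with noise. Conversely, for large $d$, separation $7\epsilon$ in $\Theta$ implies separation $6\epsilon$ after projection. ∎

### C.3 Proof of Proposition 1

The bound on $n_{\mathsf{HT}}$ follows from $p+q\le2K$. By (J) and monotonicity of the profile, it remains to bound $\Gamma_1(1)$ from below.

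Let $\phi_1,\dots,\phi_k$ be an orthonormal basis of the range of $\Pi$. Given $X\sim P$ and $Y\sim Q$, put
$$\hat f=\sum_i(\phi_i(X)-\phi_i(Y))\phi_i.$$
For each pair, $\mathbb E\hat f=\Pi(p-q)$ and $\mathbb E\|\hat f\|_2^2\le\|p-q\|_2^2+2Kk\le4Kk$.

Apply the inequality $u^2/s\ge2fu-f^2s$ with $u=p_1-q_1$, $s=p_1+q_1$ and $f=\beta\hat f$, where $\beta>0$. For every admissible prior this gives
$$\mathbb E\Delta(P_1,Q_1)\ge2\beta\omega^2-8K^2k\beta^2.$$
Taking $\beta=\omega^2/(8K^2k)$ yields $\Gamma_1(1)\ge\omega^4/(8K^2k)$. ∎

## Appendix D. Constructions

In this appendix, norms and inner products are taken with respect to Lebesgue measure.

### D.1 Proof of Theorem 6

Put $\alpha=12\epsilon\le1/2$, and let $P_v$ have density $1+\alpha v$. For $j\ge0$, let $b_j$ be the least power of two with $b_j\ge b(2^j)$. Set
$$T_j=\lceil10^4e^{2^{j+1}}\rceil,\qquad h_j=\lfloor2^{j+1}/\alpha^2\rfloor.$$

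Draw $T_j$ independent uniform elements of $\mathcal V_{b_j}$ to form a list $\mathcal C_j$. Compare the average of $P_v^{\otimes h_j}$ over $\mathcal C_j$ with its average over $\mathcal V_{b_j}$. The expected squared $L^2$ distance between their densities is at most $(1+\alpha^2)^{h_j}/T_j\le10^{-4}$. Fix a list for which the two mixtures are within $1/200$ in total variation. Define
$$\mathcal P=\operatorname{conv}\{P_{\pm v}:\ v\in\mathcal C_j,\ j\ge0\}.$$
This class contains the uniform law $\lambda$ and is $2$-bounded.

**Lower bound at constant error.** Suppose $M\le N$ and $N\alpha^2\le2^j$, and that LFHT with sizes $(N,M)$ is solvable at $(6\epsilon,1/3)$. Take $P=P_v$ with $v$ uniform on $\mathcal C_j$, and $Q=\lambda$. Their distance is $6\epsilon$.

The two data laws are at distance at least $1/3$. Since $N+M\le h_j$, each changes by at most $1/200$ if $v$ is drawn from $\mathcal V_{b_j}$ instead. Lemma 3(b) therefore gives
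$$NM\alpha^4\ge c\,b_j.\tag{D.1}$$

**Upper bound at constant error.** We claim that LFHT is solvable at $(\epsilon/6,1/3)$ if $M\le N$ and, for some $j\ge0$,
$$N\alpha^2\ge C2^j,\qquad M\alpha^2\ge C,\qquad NM\alpha^4\ge Cb_j.\tag{D.2}$$

Write $p-q=2\alpha u$, where $u$ is a convex combination of signed list elements and $\|u\|_1\ge1/72$. Let $\Pi$ average over the $2b_j$ equal cells, and put $\Pi^\perp=I-\Pi$. For $i\ge j$ the number $b_i$ divides $b_j$, so $\Pi^\perp$ annihilates $\mathcal C_i$.

If $\|\Pi u\|_1\ge1/144$, then Lemma 3(a) applied to the binned data solves the problem. Otherwise,
$$144^{-2}\le\|\Pi^\perp u\|_2^2=\langle u,\Pi^\perp u\rangle\le\max_{i<j,\ v\in\mathcal C_i}|\langle u,\Pi^\perp v\rangle|.$$
In that case, one of the functions $f=\Pi^\perp v$ has means under $P$ and $Q$ that differ by at least $\gamma=2\alpha/144^2$.

There are at most $e^{C2^j}$ such functions, and each is bounded by $2$. By Hoeffding's inequality, the simulations estimate all their means to within $\gamma/20$ with probability at least $0.9$. Assume this event occurs.

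If some estimated difference exceeds $\gamma/2$, choose that $f$. Answer with the distribution whose estimated mean is nearer to the average of $f(Z_i)$. Since $M\alpha^2\ge C$, this errs with probability at most $0.1$. If no estimated difference exceeds $\gamma/2$, then $\|\Pi u\|_1\ge1/144$, and we use the binned test. A union bound gives total error at most $0.3$, which proves the claim.

**General $\delta$.** Assume the sufficient conditions of the theorem. Let
$$N=\lfloor n/C_1\rfloor,\qquad M=\lfloor m/(C_1L)\rfloor,$$
where $C_1$ is a large constant and $C$ is much larger. Let $j\ge0$ be minimal with $2^j\ge n\epsilon^2/C$. Then (D.2) holds. Corollary 3, applied at separation $\epsilon/6$, shows that the sizes $(n,m)$ suffice at $(\epsilon,\delta)$.

Conversely, suppose the sizes $(n,m)$ suffice at $(\epsilon,\delta)$. Since $\Delta(P_v,\lambda)\le\alpha^2$, Theorem 2(a) gives $m\ge cLn_{\mathsf{HT}}\ge cL/\alpha^2$. By Corollary 3, the sizes $N=C_1n$ and $M=\lceil C_1m/L\rceil$ suffice at $(6\epsilon,1/3)$, for a large integer $C_1$.

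Apply (D.1) with the least $j\ge0$ such that $2^j\ge N\alpha^2$. Since $2^j\le Cn\epsilon^2$, we obtain $nm\epsilon^4\ge cL\,b(Cn\epsilon^2)$. ∎

### D.2 Proof of Proposition 2

In both parts, $(v_u)$ are distinct non-constant Walsh functions on $[0,1]$. They are $\pm1$-valued, have mean zero, and are orthonormal.

A member $P$ of the class is described by a probability vector $(\alpha_u)$ and numbers $\alpha'_u$ with $|\alpha'_u|\le\alpha_u$. We write $\beta_u,\beta'_u$ for the parameters of $Q$. The function $h=\sum_u(\alpha'_u-\beta'_u)v_u$ satisfies
$$\|h\|_2^2\le2\max_u|\alpha'_u-\beta'_u|.\tag{D.3}$$

**(a)** Let $\tau=\epsilon^2$. By random selection and Hoeffding's inequality, there is a set $\mathcal C\subset\mathcal V_k$ of size at least $e^{c\tau^2k}$ whose distinct elements satisfy $|\langle u,u'\rangle|\le\tau$. The class consists of the densities
$$p(x,y)=1+\tfrac14\sum_{u\in\mathcal C}\alpha_uu(x)+\tfrac14\sum_{u\in\mathcal C}\alpha'_uv_u(y)$$
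on $[0,1]^2$. They take values in $[1/2,3/2]$, so the class is $3$-bounded.

For TS, let $F_u$ be the density of the data under the pair $1+u/4\pm v_u/4$, whose distance is $1/4$. Let $G_u$ be the density of the data under $p=q=1+u/4$. For $u\ne u'$, each inner product between one of $F_u,G_u$ and one of $F_{u'},G_{u'}$ equals $(1+\langle u,u'\rangle/16)^{2n}$.

The functions $F_u-G_u$ are therefore orthogonal. Also, $\|F_u-G_u\|_2^2=\|F_u\|_2^2-\|G_u\|_2^2\le(9/8)^{2n}$. Their average has squared norm at most $(9/8)^{2n}/|\mathcal C|$, so testing requires $n=\Omega_\epsilon(k)$.

For GoF, let $g=\sum_u(\alpha_u-\beta_u)u$, so that $|g|\le2$. If $\|g\|_2\ge\tau$, the $x$-marginals differ by at least $\tau^2/16$ in total variation. Lemma 3(a) detects this with $O_\epsilon(\sqrt k)$ observations.

Otherwise, $\epsilon\le\frac18(\|g\|_2+\|h\|_2)$ gives $\|h\|_2\ge7\epsilon$. By (D.3), some $u$ satisfies $\alpha_u+\beta_u\ge|\alpha'_u-\beta'_u|\ge24\tau$. Moreover,
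$$|\alpha_u-\beta_u|\le|\langle g,u\rangle|+2\tau\le3\tau,$$
so $\beta_u\ge10\tau$. The known null has at most $1/(10\tau)$ such indices. Checking the mean of $v_u(y)$ for each of them takes $O_\epsilon(1)$ observations. We reject if either test rejects.

**(b)** Let $B=2^{k^3+2}$. On the disjoint union of $[0,1]$ and $[B]$, take the distributions
$$P=\Big(1-\frac1k\Big)\Big(1+\sum_{u\in[B]}\alpha'_uv_u\Big)\mathrm{Leb}+\frac1k\sum_{u\in[B]}\alpha_u\delta_u.$$
This class is $B$-bounded with respect to the member with $\alpha$ uniform and $\alpha'=0$.

If $\mathsf{TV}(P,Q)\ge\epsilon\ge2/k$, then $\|h\|_2\ge\epsilon$. By (D.3), some $u$ has $\alpha_u+\beta_u\ge|\alpha'_u-\beta'_u|\ge\epsilon^2/2$. With probability at least $0.9$, two samples of size $O_\epsilon(k)$ contain this atom and only $O_\epsilon(1)$ atoms in total. We compare the two means of $v_u$ for each observed atom on $O_\epsilon(1)$ fresh observations. This solves TS at constant error.

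For the lower bound, take $n=k^3$, draw $u$ uniformly, and set $\alpha_u=\beta_u=1$ and $\beta'_u=0$. The null has $\alpha'_u=0$. The alternative has $\alpha'_u=1$, which gives separation at least $1/4$.

Under either hypothesis, no atom is observed with probability $(1-1/k)^{2n}\ge e^{-4k^2}$. Given this event, the two mixtures have $\chi^2$ divergence at most $2^n/B=1/4$, and hence total variation at most $1/4$. The errors of any test therefore sum to at least $\frac34e^{-4k^2}>2e^{-5k^2}$. ∎
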